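# Instability of dark solitary waves in coupled nonlinear Schrödinger equations with spatially inhomogeneous nonlinearities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the exact dark-dark and miscible dark-bright solitons obtained by the Lie symmetry method are nonlinearly unstable for every smooth nonconstant modulation bounded above and away from zero. Arbitrarily small perturbations turn these solitons grey by a fixed amount. In particular, the scalar black soliton is orbitally stable if and only if the medium is homogeneous. We also give a necessary and sufficient condition for an unstable eigenvalue, which shows that linear analysis can miss the instability.

## I. Introduction

Nonlinear Schrödinger (NLS) equations with space-dependent nonlinearities describe Bose-Einstein condensates with locally tuned interactions and light in structured media. For a large class of modulations, a Lie symmetry makes the stationary equation autonomous and yields explicit solitons [1]. Belmonte-Beitia, Brazhnyi and Pérez-García [2] extended this construction to two components and tested the solutions numerically. In a periodic medium they found dark-dark solitons to be dynamically stable for weak modulation and repulsive coupling. All their dark-bright simulations were also stable.

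Much has been proved for homogeneous media. The scalar black soliton is orbitally and asymptotically stable [3,4], stability criteria are known for general nonlinearities [5,6], and there are recent existence and stability theorems for two components [7,8].

Less is known for inhomogeneous media. Pelinovsky and Kevrekidis [9] proved spectral instability of scalar black solitons in small, exponentially decaying potentials, under nondegeneracy conditions, and left periodic potentials aside. Linear instability is known for a repulsive point defect [10], and effective dynamics have been justified for grey solitons in a slowly varying field [11]. For periodic media there are existence theorems [12], formal perturbation calculations [13] and simulations of sound emission [14]. None of these decides the stability of the solitons of Refs. [1,2]. Their medium does not decay, need not be weak, and is degenerate in that the soliton can rest at any position.

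Here we show that these solitons are unstable, without assuming that the modulation is small, decaying or periodic. This reverses the two conclusions of Ref. [2] quoted above.

The proof uses three known ideas: the negative kinetic energy of dark solitons [15], the choice of data below the soliton energy [16], and an expansion of the energy that treats the density perturbation as a separate variable [4]. The new step combines the resulting drift with local conservation of particles. A drifting soliton must change the number of particles it displaces, and a nearly black soliton generates too little current to do so.

Section II contains the general theorems and the proof of nonlinear instability. Sections III and IV apply them to the dark-dark and dark-bright solutions of Ref. [2], and Section V gives the conclusions. The eigenvalue criterion is proved in the Appendix.

## II. General theory

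### A. Model and solitary waves

We consider

$$
i\partial_t\psi_j=-\partial_x^2\psi_j+V_j(x)\psi_j+c(x)^{-3}\sum_k g_{jk}|\psi_k|^2\psi_j ,
\tag{1}
$$

with constant $g_{jk}$. The function $c>0$ is smooth, and $c$, $1/c$ and the derivatives of $c$ are bounded. The Lie symmetry condition of Ref. [2] is that

$$
E_j=(\lambda_j-V_j)c^2-\tfrac14c'^2+\tfrac12cc''
$$

be constant. For $\mu>0$ put

$$
\psi_j=\mu c^{1/2}e^{-i\lambda_jt}U_j(y,\tau),\qquad y=\mu\int_0^x\frac{dx}{c},\qquad \tau=\mu^2t .
$$

Direct substitution gives

$$
i\rho(y)\,\partial_\tau U_j=-U_j''+\Big(\sum_kg_{jk}|U_k|^2-e_j\Big)U_j,
\qquad \rho=c^2,\quad e_j=E_j/\mu^2 .
\tag{2}
$$

The inhomogeneity thus disappears from the stationary problem but remains in the dynamics as a weight.

Write $S=\operatorname{sech}y$ and $T=\tanh y$. We treat two stationary profiles $\phi$.

**Case D (dark).** There is one component, $g_{11}=e_1=2$ and $\phi=T$. We set $A=1$, $B=0$ and omit all terms with index 2.

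**Case DB (dark-bright).** Here $\phi=(AT,BS)$ with $A,B>0$. The couplings are symmetric and miscible:

$$
g_{11}>0,\qquad g_{12}=g_{21}=g>0,\qquad g_{11}g_{22}\ge g^2 .
\tag{3}
$$

The profile is stationary when

$$
g_{11}A^2-gB^2=gA^2-g_{22}B^2=2,\qquad e_1=g_{11}A^2,\qquad e_2=gA^2-1 .
\tag{4}
$$

In both cases every translate $\phi(\cdot-s)$ is also stationary. The number of particles missing from its dark component is $A^2N(s)$, and the number in its bright component is $B^2N(s)$, where

$$
N(s)=\int\rho(y)S^2(y-s)\,dy .
\tag{5}
$$

The operator $-\rho^{-1}\partial_y^2$ is self-adjoint in $L^2(\rho\,dy)$, and its form domain $H^1$ is an algebra. The standard contraction argument therefore gives unique local solutions in $\phi+H^1$. They continue as long as $\|U-\phi\|_{H^1}$ stays bounded. They conserve $\int\rho|U_2|^2$ and the energy

$$
H(U)=\int\Big(|U'|^2+|U_2|^2+\tfrac12\sum_{j,k}g_{jk}n_jn_k\Big),
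\qquad n_1=|U_1|^2-A^2,\quad n_2=|U_2|^2 .
$$

We write $\langle u,v\rangle=\int uv$, $\|\cdot\|$ for the $L^2$ norm, and $\rho_s=\rho(\cdot+s)$. Fix $K$ such that $K^{-1}\le\rho\le K$ and $|\rho'|\le K$. The positive constants $\kappa$ and $C$ depend only on $K$, $A$, $B$ and $g_{jk}$, and may change from line to line.

### B. Instability theorems

Define

$$
D(s_0)=\min_{\pm}\ \max_{0\le r\le1}|N(s_0\pm r)-N(s_0)| .
$$

Let $a=2$ in case D and $a=1$ in case DB.

**Theorem 1.** *Let $\rho$ be nonconstant and $s_0\in\mathbb R$. Then $D(s_0)>0$, and there are constants $\kappa,C$ such that the following holds with $\delta=\kappa D(s_0)^a$. Every solution of (2) with*

$$
\|U(0)-\phi(\cdot-s_0)\|_{H^1}\le\delta,\qquad h:=H(\phi)-H(U(0))>0,
$$

*satisfies*

$$
\inf_{y\in\mathbb R}|U_1(y,\tau)|\ge\delta
\quad\text{for some }\tau\in[0,Ch^{-1/2}] .
\tag{6}
$$

Such data exist arbitrarily close to the soliton. By Eq. (9) below, adding $i\nu S(\cdot-s_0)$ to its first component gives $h=2\nu^2+O(\nu^4)$. The dark component of every translate and phase rotation of $\phi$ has a zero, so (6) is an instability even modulo translations and phases.

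For constant $\rho$, the scalar black soliton is stable modulo translations and phases, in an energy distance that controls local uniform convergence [3]. Hence **in case D the soliton is orbitally stable if and only if $c$ is constant.**

**Theorem 2.** *If $N'(s)\ne0$, the linearization of (2) at $\phi(\cdot-s)$ has a real eigenvalue $\Gamma\ge\kappa|N'(s)|^a$. If $N'(s)=0$, put $f(y)=\int_y^\infty\rho_sTS^2$ and*

$$
m(s)=2A^2\int\rho_s\,f\,S^2(yT-1)+B^2\int\frac{f^2}{S^2}.
\tag{7}
$$

*Then there is an eigenvalue with positive real part if and only if $m(s)>0$.*

The rest of this section proves Theorem 1. Its first assertion follows from the Fourier transform

$$
F(\xi)=\int S^2e^{-i\xi y}dy=\frac{\pi\xi}{\sinh(\pi\xi/2)}>0 .
\tag{8}
$$

Indeed, $N$ is analytic in $|\operatorname{Im}s|<\pi/2$, so $D(s_0)=0$ would make $N$ constant. The bounded function $\rho-N/2$ would then annihilate all translates of $S^2$. By (8) and Wiener's theorem these span a dense subspace of $L^1$, so $\rho$ would be constant.

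### C. Energy near the soliton

Write

$$
U_j(y+s)=e^{i\theta_j}(\phi_j+w_j)(y),\qquad w=p+iq,\qquad \eta_j=2\phi_jp_j+|w_j|^2 .
$$

The energy does not control the phase far from the core. We therefore use the Hilbert space $\mathcal X$ and the size $\varepsilon$ given by

$$
\|w\|_{\mathcal X}^2=\|w_1'\|^2+\|Sw_1\|^2+\|w_2\|_{H^1}^2,\qquad
\varepsilon^2=\|w\|_{\mathcal X}^2+\|\eta_1\|^2 .
$$

Smooth compactly supported functions are dense in $\mathcal X$, as one sees by cutting off with long linear ramps.

Introduce

$$
L_1=-\partial_y^2-2S^2,\quad L_2=L_1+1,\quad L_-=\operatorname{diag}(L_1,L_2),\quad
L_+=L_-+2(g_{jk}\phi_j\phi_k)_{j,k},
$$

with quadratic forms $Q_1,Q_2,Q_-,Q_+$. Since $L_j\phi_j=0$, expanding the energy gives the exact identity

$$
H(U)-H(\phi)=Q_-[p]+Q_-[q]+\tfrac12\sum_{j,k}g_{jk}\langle\eta_j,\eta_k\rangle .
\tag{9}
$$

For $\varepsilon\le1$ we have

$$
|w_1(y)|\le C(1+|y|)^{1/2}\varepsilon,\qquad \|U\|_\infty\le C,\qquad
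\|\eta_j\|_{H^1}+\|\operatorname{Im}(\bar U_1U_1')\|\le C\varepsilon .
\tag{10}
$$

The first bound is Cauchy–Schwarz. For the second, $\|\eta_1\|\le1$ provides a point with $|U_1|\le C$ in each unit interval, and $\|U_1'\|\le C$. The last follows from the real and imaginary parts of

$$
(\phi_1+\bar w_1)(\phi_1+w_1)'-\phi_1\phi_1'=(\phi_1+\bar w_1)w_1'+\phi_1'\bar w_1 ,
$$

the estimate of $\eta_2$ being immediate. In particular, $|H(U)-H(\phi)|\le C\varepsilon^2$.

**Lemma 1.** *Let $q\in\mathcal X$ be real.*

*(i) $Q_2[q_2]\ge0$, with equality only for multiples of $S$. If $\langle q_1,S\rangle=0$, then $Q_1[q_1]\ge0$, with equality only for multiples of $T$.*

*(ii) If $q_1(0)=0$, then $Q_1[q_1]\ge0$, with equality only if $q_1$ is a multiple of $T$ on each half-line.*

*(iii) $L_+\ge0$, and zero is an isolated simple eigenvalue with eigenfunction $\phi'$.*

*Proof.* The Pöschl–Teller operator $L_1$ has spectrum $\{-1\}\cup[0,\infty)$, with $L_1S=-S$. This gives the assertion on $Q_2$ and, by density, the inequality for $Q_1$. Equality implies that $L_1q_1$ is a multiple of $S$, and testing with $S$ shows that the multiple is zero. The equation $L_1q_1=0$ has the solutions $T$ and $yT-1$, and only the first has its derivative in $L^2$. This proves (i).

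For test functions supported away from zero, $Q_1[q_1]=\int T^2\big((q_1/T)'\big)^2$. By density and Fatou's lemma, the left side is at least the right side whenever $q_1(0)=0$. This proves (ii).

The essential spectrum of $L_+$ is bounded away from zero, and $L_+$ preserves the parity classes (odd, even) and (even, odd). In the first class, $Q_+\ge0$ by (i), (ii) and (3). Equality forces $p_1=0$ because $T\notin L^2$, and then $p_2=0$ because $g_{22}>0$.

In the second class write $p_j=\phi_j'u_j$. Using $L_+\phi'=0$ we obtain, for test functions,

$$
Q_+[p]=\int\Big(\sum_j\phi_j'^2u_j'^2+2gA^2B^2T^2S^4(u_1-u_2)^2\Big).
$$

This again extends as a lower bound to $H^1$. The right side vanishes only for multiples of $\phi'$. ∎

We fix $s$ and $\theta_j$ by the conditions

$$
\langle\rho_sp_1,S\rangle=\langle\rho_sq_1,ST\rangle=\langle\rho_sq_2,S\rangle=0 .
\tag{11}
$$

Their Jacobian with respect to $(s,\theta_1,\theta_2)$ is

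$$
\operatorname{diag}\big(\langle\rho_s\phi_1',S\rangle,\,-\langle\rho_s\phi_1,ST\rangle,\,-\langle\rho_s\phi_2,S\rangle\big)+O(\varepsilon).
\tag{12}
$$

The three integrals are bounded below by $\kappa$, and the second derivatives are bounded. The implicit function theorem therefore gives initial parameters with

$$
|s(0)-s_0|+\varepsilon(0)\le C\|U(0)-\phi(\cdot-s_0)\|_{H^1}.
\tag{13}
$$

It continues them as $C^1$ functions of $\tau$ while $\varepsilon\le\varepsilon_0$, where $\varepsilon_0$ is a small constant. The solution cannot blow up during this time: $U$ is bounded, $\|U'\|$ is bounded, and (2) then allows $\|U-\phi\|$ to grow at most exponentially.

**Lemma 2.** *Assume (11), $H(U)\le H(\phi)$ and $\varepsilon\le\varepsilon_0$, with $\varepsilon_0$ small enough. Put $\chi_0=ST^2$.*

*(i) $|\langle q_1,S\rangle|\ge\kappa\varepsilon$.*

*(ii) For each $\beta>0$ there is $b>0$, depending only on $\beta$, $K$ and the profile, such that $\varepsilon\le b$ and $|q_1(0)|\le b\varepsilon$ imply*

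$$
|\langle\rho_sp_1,\chi_0\rangle|+|\langle q_1,L_1\chi_0\rangle|\le\beta\varepsilon .
$$

*Proof.* If either assertion fails, there is a sequence of counterexamples $w^n$ with $0<\varepsilon_n\to0$ and shifted weights $\rho^n$ between $K^{-1}$ and $K$. Along a subsequence, $\rho^n$ converges weak-* to some $\rho^\infty\ge K^{-1}$, and $v^n=w^n/\varepsilon_n$ converges to some $v=p+iq$, weakly in $\mathcal X$ and locally uniformly. By (10), $v^n$ converges strongly after multiplication by any exponentially decaying function. Thus $v$ satisfies (11) with the weight $\rho^\infty$.

Let $\sigma_j^n=\eta_j^n/\varepsilon_n$. Then $\sigma_1^n\rightharpoonup2\phi_1p_1$ weakly in $L^2$, so that $p\in H^1$. Also $\sigma_2^n\to2\phi_2p_2$ strongly in $L^2$. Dividing (9) by $\varepsilon_n^2$ gives

$$
\|(v^n)'\|^2+\|v_2^n\|^2+\tfrac12g_{11}\|\sigma_1^n\|^2
\le2\|Sv^n\|^2-g\langle\sigma_1^n,\sigma_2^n\rangle-\tfrac12g_{22}\|\sigma_2^n\|^2 .
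$$

Every term on the right converges. If $v=0$, the right side tends to zero, contradicting $\|v^n\|_{\mathcal X}^2+\|\sigma_1^n\|^2=1$. Hence $v\ne0$, and lower semicontinuity gives

$$
Q_+[p]+Q_1[q_1]+Q_2[q_2]\le0 .
\tag{14}
$$

If (i) fails, we may arrange that $\langle q_1,S\rangle=0$. By Lemma 1 and (14), $p$, $q_1$ and $q_2$ are then multiples of $\phi'$, $T$ and $S$. Conditions (11) give $v=0$, a contradiction.

If (ii) fails, we may arrange that $q_1(0)=0$. Lemma 1, (14) and (11) then show that $p=0$ and that $L_1q_1$ is a multiple of the Dirac mass at zero. Since $\chi_0(0)=0$, both integrals in (ii) are $o(\varepsilon_n)$, again a contradiction. ∎

### D. Drift of the core

From now on $h>0$ and $\varepsilon\le\varepsilon_0$. A dot denotes $d/d\tau$. Equation (2) becomes

$$
\partial_\tau w_j=-i\rho_s^{-1}R_j-i\dot\theta_j(\phi_j+w_j)+\dot s(\phi_j+w_j)',
\qquad R_j=L_jw_j+\sum_kg_{jk}\eta_k(\phi_j+w_j).
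\tag{15}
$$

For $\chi\in\{S,ST,\chi_0\}$ it follows that

$$
\frac{d}{d\tau}\langle\rho_sw_j,\chi\rangle
=-i\langle R_j,\chi\rangle-i\dot\theta_j\langle\rho_s(\phi_j+w_j),\chi\rangle
+\dot s\big(\langle\rho_s\phi_j',\chi\rangle-\langle\rho_sw_j,\chi'\rangle\big).
$$

By (10), $\langle R_j,\chi\rangle=O(\varepsilon)$. Differentiating (11) thus gives a linear system with the matrix (12) and right side $O(\varepsilon)$, so $|\dot s|+|\dot\theta|\le C\varepsilon$. The real part of the last identity now reads

$$
\frac{d}{d\tau}\langle\rho_sp_1,\chi\rangle
=\langle q_1,L_1\chi\rangle+\dot s\langle\rho_s\phi_1',\chi\rangle+O(\varepsilon^2).
\tag{16}
$$

For $\chi=S$ the left side vanishes, and

$$
\dot s\,\langle\rho_s\phi_1',S\rangle=\langle q_1,S\rangle+O(\varepsilon^2).
$$

After decreasing $\varepsilon_0$, Lemma 2(i) and conservation of energy give

$$
\kappa\varepsilon\le|\dot s|\le C\varepsilon,\qquad \varepsilon\ge\kappa\sqrt h .
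\tag{17}
$$

So the core never stops or turns back, and its speed controls the whole perturbation.

Testing (15) with $S$, and using the bound on $\rho'$, also gives $|\frac d{d\tau}\langle q_1,S\rangle|\le C\varepsilon$. Since $|\langle q_1,S\rangle|$ is comparable to $\varepsilon$, Gronwall's inequality yields

$$
\varepsilon(\tau)\le C\varepsilon(\tau')\qquad\text{for }|\tau-\tau'|\le1 .
\tag{18}
$$

### E. Balance of the number of particles

Put $\delta_1=\kappa_1D(s_0)^a$, where the constant $\kappa_1$ will be small. Since $D\le2K$, this makes $\delta_1$ uniformly small. We take $\delta$ to be a small multiple of $\delta_1$, so that (13) gives $|s(0)-s_0|+\varepsilon(0)<\delta_1$.

We claim that $\varepsilon$ reaches $\delta_1$ at some time $\tau_*\le Ch^{-1/2}$. Suppose not. By (17), $s$ then moves monotonically from $s(0)$ to $s(0)+1$ or $s(0)-1$ during an interval $[0,\tau_1]$ on which

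$$
\varepsilon<\delta_1,\qquad \int_0^{\tau_1}\varepsilon\,d\tau\le C\int_0^{\tau_1}|\dot s|\,d\tau=C .
\tag{19}
$$

*Case DB.* The conserved quantity $\int\rho|U_2|^2$ equals $B^2N(s)+O(\varepsilon)$. Hence $|N(s(\tau))-N(s(0))|\le C\delta_1$ on $[0,\tau_1]$.

*Case D.* Let $\zeta_R$ be the continuous even function equal to 1 on $[0,R]$, linear on $[R,2R]$ and zero beyond. Then $\|\zeta_R\|\le2R^{1/2}$ and $\|\zeta_R'\|^2=2/R$. Define

$$
I(\tau)=\int\rho(y)\,\zeta_R(y-s(0))\,(|U_1|^2-1)\,dy .
$$

Since $|s(\tau)-s(0)|\le1$, the decomposition of $U_1$ gives

$$
I(\tau)=-N(s(\tau))+O\big(e^{-2R}+R^{1/2}\delta_1\big).
$$

On the other hand, (2) implies the continuity equation $\rho\,\partial_\tau|U_1|^2=-2\big(\operatorname{Im}\bar U_1U_1'\big)'$. By (10), $|\dot I|\le CR^{-1/2}\varepsilon$. Integrating and using (19),

$$
|N(s(\tau))-N(s(0))|\le C\big(R^{-1/2}+R^{1/2}\delta_1\big).
$$

We choose $R=1/\delta_1$, which makes the right side $C\delta_1^{1/2}$.

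In both cases $N$ varies by at most $C\delta_1^{1/a}$ along a unit interval starting at $s(0)$. As $|N'|\le C$ and $|s(0)-s_0|<\delta_1$, we obtain

$$
D(s_0)\le C\delta_1^{1/a}=C\kappa_1^{1/a}D(s_0).
$$

This is impossible for small $\kappa_1$, and the claim follows.

### F. Loss of the density zero

By (18) and continuity, the decomposition persists on $J=[\tau_*,\tau_*+1]$, and $\kappa\delta_1\le\varepsilon\le C\delta_1$ there. Let $\beta>0$, take $b$ from Lemma 2(ii), and let $\kappa_1$ be so small that $\varepsilon\le b$ on $J$.

Suppose that $|q_1(0,\tau)|\le b\varepsilon$ throughout $J$, and integrate (16) over $J$ with $\chi=\chi_0$. The term $\dot s\langle\rho_s\phi_1',\chi_0\rangle$ has a fixed sign and modulus at least $\kappa\delta_1$. Lemma 2(ii) bounds the remaining linear terms, so

$$
\kappa\delta_1\le C(\beta+\delta_1)\delta_1 ,
$$

with constants independent of $\beta$ and $\delta_1$. This is false if we choose first $\beta$ and then $\kappa_1$ small. Hence $|q_1(0,\tau)|>b\varepsilon$ for some $\tau\in J$.

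At that time we bound $|\phi_1+w_1|$ from below in three regions. Let $C_0$ be a large constant, and decrease $\kappa_1$ once more.

- For $|y|\le C_0\varepsilon$, we have $|q_1(y)|\ge b\varepsilon-(C_0\varepsilon)^{1/2}\varepsilon\ge b\varepsilon/2$.
- For $C_0\varepsilon\le|y|\le1$, we have $|\phi_1+p_1|\ge A|y|\tanh1-C\varepsilon\ge\varepsilon$.
- For $|y|\ge1$, (10) gives $|\phi_1+w_1|^2\ge A^2\tanh^21-C\varepsilon\ge\kappa$.

Thus $\inf_y|U_1|\ge\kappa\delta_1$. Since $h\le C$, the time satisfies $\tau\le\tau_*+1\le Ch^{-1/2}$. This proves Theorem 1. ∎

## III. Systems without external potential

### A. The periodic medium

The lattice of Refs. [1,2] is $c=1+\alpha\cos\omega x$, with $0<|\alpha|<1$. Put $\gamma=\sqrt{1-\alpha^2}$, so that $E_1=\omega^2\gamma^2/4$. The canonical transformation is

$$
\tan\frac{ky}2=\sqrt{\frac{1-\alpha}{1+\alpha}}\,\tan\frac{\omega x}2,\qquad k=2\sqrt{e_1},
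$$

and it gives $c=\gamma^2/(1-\alpha\cos ky)$. In case D, $k=2\sqrt2$. In case DB, $k>2\sqrt2$ by (4).

Squaring the Fourier series of the Poisson kernel, we find

$$
\rho=\hat\rho_0+2\sum_{n\ge1}\hat\rho_n\cos nky,\qquad
\hat\rho_n=\gamma(1+n\gamma)\Big(\frac{\alpha}{1+\gamma}\Big)^n .
\tag{20}
$$

In particular $|\hat\rho_{n+1}|\le|\alpha|\,|\hat\rho_n|$. By (8),

$$
N(s)=2\gamma+2\sum_{n\ge1}\hat\rho_nF(nk)\cos nks .
$$

For small $\alpha$ this is $2+2\alpha F(k)\cos ks+O(\alpha^2)$, so $D(s_0)\ge\kappa|\alpha|$ uniformly in $s_0$.

The first harmonic dominates $N'$ for every $\alpha$. Indeed, $e^{\pi k/2}>81$ gives $F(nk)\le n\,81^{1-n}F(k)$. Moreover $|\sin nks|\le n|\sin ks|$, and $\sum_{n\ge2}n^3\,81^{1-n}<1$. Therefore

$$
N'(s)=0\iff\sin ks=0,
\tag{21}
$$

that is, exactly when the core lies at an extremum of $c$.

### B. Stability of the dark-dark solutions

The dark-dark solutions of Ref. [2] have $V_1=V_2=0$ and $E_1=E_2$. With $\mu^2=E_1/2$ they are $U_j=d_jT$, where $\sum_kg_{jk}d_k^2=2$. The substitution $U_j=d_jU$ reduces the full time-dependent system to case D. We call such perturbations in-phase.

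**Corollary 1.** *Let $0<|\alpha|<1$, and let the couplings be any for which the dark-dark soliton exists.*

*(i) The soliton is nonlinearly unstable at every position. Both components lose their zeros, and for small $\alpha$ one can take $\delta\ge\kappa\alpha^2$ in (6).*

*(ii) There is an unstable in-phase eigenvalue if and only if the core is not at an extremum of $c$.*

*Proof.* Part (i) is Theorem 1. For (ii), by Theorem 2 and (21), it suffices to show that $m(s)<0$ when $\sin ks=0$. A shift by $\pi/k$ changes the sign of $\alpha$, so we may take $s=0$.

Let $G=S^2(yT-1)$. On $(0,\infty)$, $f$ is positive and decreasing, while $G$ changes sign once, from negative to positive, at a point $y_0$. Since $\rho$, $f$ and $G$ are even,

$$
m(0)=2\int\rho fG\le2f(y_0)\int\rho G .
$$

From $G=-S^2-\tfrac12y(S^2)'$ and (8), the Fourier transform of $G$ is $-W(\pi\xi/2)$, where $W(z)=z^2\cosh z/\sinh^2z$. Hence

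$$
\int\rho G=-\hat\rho_0-2\sum_{n\ge1}\hat\rho_nW(n\pi\sqrt2).
$$

This is negative for $\alpha>0$. For $\alpha<0$ the series alternates with decreasing moduli, because $W$ decreases on $[2,\infty)$. Using $e^{\pi\sqrt2}>81$,

$$
W(\pi\sqrt2)<\frac{4\pi^2}{81}\,\frac{1+81^{-2}}{(1-81^{-2})^2}<\frac12 .
$$

Thus $\int\rho G<-\hat\rho_0+|\hat\rho_1|<0$. ∎

In particular, the centred scalar soliton of Ref. [1] has no unstable eigenvalue for any $\alpha$, and yet it is unstable for every $\alpha\ne0$.

The instability observed in Ref. [2] for $g_{12}=g_{21}=g<0$ has an additional, linear cause. Perturbations along $(d_2,-d_1)$ decouple, with $L_-$ replaced by $L_1$ and $L_+$ replaced by

$$
L_1+4T^2-2g(d_1^2+d_2^2)T^2 .
$$

For $g<0$ this operator is strictly positive by Lemma 1(iii), whereas $Q_1[S]<0$. The minimization in the Appendix, now without a constraint, gives a positive eigenvalue at every position.

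## IV. Dark-bright soliton solutions

The dark-bright solitons of Ref. [2] live in the same lattice, with $V_1=0$ and $V_2=(E_1-E_2)/c^2$. The first of the two existence regions given there is

$$
g_{22}>g_{12},\qquad g_{21}>g_{11}>0,\qquad g_{11}g_{22}>g_{12}g_{21}.
$$

If $g_{12}>0$, rescaling $U_2$ makes the couplings symmetric and gives case DB. This includes both examples shown in Ref. [2], which have $g_{22}=1$, $g=0.5$, and $g_{11}=0.26$ or $0.49$. The Manakov couplings also satisfy (3).

**Corollary 2.** *Let $0<|\alpha|<1$, and assume (3) and (4).*

*(i) The dark-bright soliton is nonlinearly unstable at every position. For small $\alpha$ one can take $\delta\ge\kappa|\alpha|$ in (6).*

*(ii) Away from the extrema of $c$ it has a positive eigenvalue. At the extrema it has no unstable eigenvalue if $|\alpha|$ is small enough.*

*Proof.* Only the last assertion does not follow at once from Theorems 1 and 2 and Section III A. For $\rho=1$ we have $f=S^2/2$, and (7) gives $m=-A^2+B^2/2$. By (3) and (4),

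$$
2g(A^2-B^2)-4=(g_{11}g_{22}-g^2)A^2B^2\ge0 .
$$

So $A>B$ and $m<0$. At the extrema of $c$, $m$ depends continuously on $\alpha$. ∎

These results are compatible with simulations that look stable over a finite time. The solitons of Ref. [2] are centred at an extremum of $c$, where the exponential instability caused by $N'\neq0$ is absent. Theorem 1 also concerns all nearby data of lower energy, and makes no claim about the particular perturbations used there.

## V. Conclusions

The Lie symmetry that makes the stationary problem solvable lets a dark soliton rest anywhere at the same energy, but it does not preserve the number of particles that the soliton displaces. We have proved that this mismatch destabilizes the scalar, dark-dark and miscible dark-bright solitons in every nonconstant medium of the class (1). The proof gives a lower bound on the greyness reached and an upper bound on the time needed. We have also determined exactly when the scalar and dark-bright linearizations have an unstable eigenvalue.

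The results do not describe the motion after the level $\delta$ is reached, and they do not concern the bright-bright families. For dark-bright solitons outside (3), including the second existence region of Ref. [2], Lemma 1(iii) may fail, and we leave their stability open.

## Appendix: Linear stability analysis

We prove Theorem 2 by a constrained variational argument of Vakhitov–Kolokolov type [17], used for homogeneous black solitons in Refs. [5,9]. After shifting $\rho$, we may take $s=0$.

**Reduction to a quadratic form.** Let $(\cdot,\cdot)_\rho$ be the inner product of $L^2(\rho\,dy)$. The operators $\mathcal A_\pm=\rho^{-1}L_\pm$ are self-adjoint in this space, and the eigenvalue problem is

$$
\Gamma p=\mathcal A_-q,\qquad \Gamma q=-\mathcal A_+p,\qquad p,q\in H^2 .
\tag{A1}
$$

Let $Y=\{q:(q,\phi')_\rho=0\}$. By Lemma 1(iii), for $p\in Y\cap H^1$,

$$
Q_+[p]\ge\kappa\min_r\|p-r\phi'\|_\rho^2=\kappa\|p\|_\rho^2 .
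$$

Hence $\mathcal A_+$ is invertible on $Y$, and $P[q]=(\mathcal A_+^{-1}q,q)_\rho$ satisfies $0<P[q]\le C\|q\|^2$ for $q\ne0$.

If (A1) has a nontrivial solution with $\operatorname{Re}\Gamma>0$, then $0\ne q\in Y$ and $p=-\Gamma\mathcal A_+^{-1}q+r\phi'$ for some $r$. It follows that $Q_-[q]=-\Gamma^2P[q]$, with the forms extended as Hermitian forms. So $\Gamma$ is real and $Q_-[q]<0$.

Conversely, suppose that $Q_-$ takes a negative value on $Y\cap H^1$, and let

$$
\Lambda=\inf\{Q_-[q]:q\in Y\cap H^1,\ P[q]=1\}<0 .
$$

Along a minimizing sequence, $\|q'\|^2\le2\|q\|^2$ and

$$
\|q\|_\rho^2\le Q_+[q]^{1/2}P[q]^{1/2}\le C\|q\|_{H^1}.
$$

The sequence is therefore bounded in $H^1$, and $\Lambda$ is finite. A weak limit satisfies $Q_-[q]\le\Lambda$ and $P[q]\le1$, so it is a minimizer. It solves $\mathcal A_-q=\Lambda\mathcal A_+^{-1}q+r\phi'$. Then $\Gamma=\sqrt{-\Lambda}$ and $p=\Gamma^{-1}\mathcal A_-q$ solve (A1).

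An unstable eigenvalue thus exists exactly when $Q_-$ takes a negative value on $Y\cap H^1$. Each such trial function gives $\Gamma^2\ge\kappa|Q_-[q]|/\|q\|^2$.

**The case $N'(0)\ne0$.** Write $N'=N'(0)=2\int\rho TS^2$.

In case DB take $q=(S,rS)$ with $r=2A\int\rho S^3/(BN')$. Then $q\in Y$, $Q_-[q]=-2$ and $\|q\|\le C/|N'|$. Hence $\Gamma\ge\kappa|N'|$.

In case D take $q=S-rT\zeta_R$, with $R=C_1/N'^2$ and $C_1$ large. Since $\int\rho TS^2\zeta_R=N'/2+O(e^{-2R})$, we can achieve $q\in Y$ with $|r|\le C/|N'|$, where $C$ does not depend on $C_1$. The cross term in $Q_1$ vanishes by parity, and

$$
Q_1[q]=-2+r^2\int T^2\zeta_R'^2\le-2+2r^2/R\le-1 .
$$

Also $\|q\|^2\le C(1+r^2R)\le C/N'^4$. Hence $\Gamma\ge\kappa N'^2$.

**The case $N'(0)=0$.** Now $f=O(S^2)$ at both ends. Define

$$
z_1=A\Big[T\int_{-\infty}^y\rho S^2(yT-1)+(yT-1)f\Big],\qquad
z_2=-BS\int_0^y\frac f{S^2}.
$$

Then $z\in\mathcal X$, and differentiation gives $L_-z=\rho\phi'$. Consequently $Q_-(z,q)=\langle\rho\phi',q\rangle$ for all $q\in\mathcal X$. Integration by parts, using $f'=-\rho TS^2$, gives

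$$
Q_-[z]=\langle\rho\phi',z\rangle=m(0).
$$

Suppose that $m(0)>0$. Subtract from $(S,0)$ its $Q_-$-orthogonal projection on $z$. The result satisfies the constraint and has $Q_-\le-2$. Approximating it by test functions and correcting with a small multiple of $\phi'$, we obtain a negative value on $Y\cap H^1$.

Suppose instead that $m(0)\le0$ and that $Q_-[q]<0$ for some real $q\in Y\cap H^1$. Let $u$ be $\phi'$ minus its $Q_-$-orthogonal projection on $q$. Both $z$ and $u$ are $Q_-$-orthogonal to $q$, and $Q_-(z,u)=\int\rho|\phi'|^2>0$. For small $r>0$, the form $Q_-$ is therefore negative definite on the plane spanned by $q$ and $z-ru$. This contradicts Lemma 1(i), by which $Q_-\ge0$ on a subspace of $\mathcal X$ of codimension one. Theorem 2 follows. ∎
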